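# Equality of norms of operator means: one-pair rigidity, local centrality and sharp stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molnár and Zhang proved that a positive invertible element $A$ of a C\*-algebra is central if two versions of the Heron mean of $A$ and $X$ have the same norm for every $X$. We determine when the norms agree for a single pair. We also determine the interior of the set of $X$ for which they agree, and deduce centrality from equality on an arbitrarily small ball around one explicit point. These results extend to weighted power means and general Kubo–Ando means, and we identify exactly which means are exceptional. For the Heron means we compute the largest discrepancy between the square roots of the norms, up to absolute constants.

## 1. Introduction

Throughout, $\mathcal A$ is a unital C\*-algebra and $\mathcal A^{++}$ is its cone of positive invertible elements. The geometric mean
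$$A\#B=A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2}$$
is the unique positive solution $G$ of $GA^{-1}G=B$. Thus $C=A^{-1}\#B$ is the unique positive solution of $CAC=B$. The three Heron means are
$$A\sigma_{kah}B=\tfrac14(A+B+2A\#B),\qquad A\sigma_{ch}B=\tfrac14(A^{1/2}+B^{1/2})^2,\qquad A\sigma_wB=\tfrac14(1+C)A(1+C).$$
The last is the Wasserstein mean.

### Previous results

It is known that
$$\|A\sigma_{kah}B\|\le\|A\sigma_{ch}B\|\le\|A\sigma_wB\|. \tag{1}$$
See [LY, BJL, MS], and [VND] for recent majorization results. Molnár and Simon [MS, Proposition 6] proved that in $B(H)$, equality in either inequality for a fixed $A$ and all $B$ forces $A$ to be scalar. The strongest result on equality in (1) that I know of is the following.

**Theorem (Molnár–Zhang [MZ, Theorem 3.1]).** *Let $A\in\mathcal A^{++}$. If one of the two inequalities in (1) is an equality for all $B\in\mathcal A^{++}$, then $A$ is central.*

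Their proof uses test elements $B$ whose norms tend to infinity. The known results for a single pair assume equality of the means themselves [MS, MZ, VND], of faithful traces [MS], or, for geometric-type matrix means, of strictly increasing unitarily invariant norms [H1, H2]. They do not cover equality of operator norms.

### The means considered here

Let $h:(0,\infty)\to(0,\infty)$ be operator monotone with $h(1)=1$, and different from the functions $1$ and $x$. It is continuous and strictly increasing. The scalar mean $m(a,b)=a\,h(b/a)$ has the two extensions
$$K(A,B)=A^{1/2}h(A^{-1/2}BA^{-1/2})A^{1/2},\qquad W(A,B)=h(C^2)^{1/2}A\,h(C^2)^{1/2},$$
where $C=A^{-1}\#B$. Here $K$ is the Kubo–Ando mean [KA], and $W$ is built like the alternative means of [DFKC].

For $-1<p<1$ and $0<\lambda<1$, put $g(x)=(x^p-1)/p$, with $g=\log$ if $p=0$. The weighted power mean has $h(x)=(1-\lambda+\lambda x^p)^{1/p}$, with $h(x)=x^\lambda$ if $p=0$. It has a third extension,
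$$Q(A,B)=g^{-1}\big((1-\lambda)g(A)+\lambda g(B)\big).$$
These functions $h$ are not rational, as their expansions at $0$ or $\infty$ show.

Call $(L,U)$ an **admissible pair** if it is

- $(K,W)$ for any $h$ as above, or
- $(K,Q)$ or $(Q,W)$ for a weighted power mean with $-1<p<1$.

For $p=\lambda=\frac12$, the means $K,Q,W$ are $\sigma_{kah},\sigma_{ch},\sigma_w$. For $p=0$ they are the weighted geometric, log-Euclidean and spectral geometric means.

### New results

**Theorem A (one pair).** *Let $(L,U)$ be admissible and $A,B\in\mathcal A^{++}$. Then $\|L(A,B)\|\le\|U(A,B)\|$. If $h$ is not rational, equality holds if and only if $C^*(1,A,B)$ has a character $\chi$ with*
$$m(\chi(A),\chi(B))=\|U(A,B)\|.$$
*For every rational $h$, this criterion fails for some pair of matrices.*

For matrices, the criterion says that the norm of $U(A,B)$ is attained at a common eigenvector of $A$ and $B$. In any algebra, it shows that equality in the second inequality of (1) forces equality in the first.

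Now fix $A\in\mathcal A^{++}$ and put
$$\mathcal E_A=\{X\in\mathcal A^{++}:\|L(A,X)\|=\|U(A,X)\|\},$$
$$\|Y\|_A=\sup\{\|\pi(Y)\|:\pi\text{ irreducible},\ \pi(A)\text{ not scalar}\},$$
with $\sup\emptyset=0$.

**Theorem B (the equality set).** *For every admissible pair, the interior of $\mathcal E_A$ in $\mathcal A^{++}$ is*
$$\{X\in\mathcal A^{++}:\|U(A,X)\|_A<\|U(A,X)\|\}.$$

**Corollary C.** *Let $(L,U)$ be admissible.*

1. *Suppose $h(0+)=0$ or $h(\infty)=\infty$, as holds for all the power means and all symmetric means. Then $X_c=A\,h^{-1}(cA^{-1})$ is defined for some $c>0$. If $\mathcal E_A$ contains a neighbourhood of one such $X_c$, then $A$ is central. For the Heron means these points are $(t-A^{1/2})^2$ with $t>\|A\|^{1/2}$.*
2. *If $h(0+)>0$ and $h(\infty)<\infty$, there is a noncentral $A$ in $\mathcal A=\mathbb C\oplus M_2$ with $\mathcal E_A=\mathcal A^{++}$.*
3. *If $\mathcal A$ is prime (for example simple, or a factor) and $A$ is not scalar, then $\mathcal E_A$ is nowhere dense.*
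4. *If $h$ is not rational and $n\ge2$, there are fixed $X_1,\dots,X_n\in M_n^{++}$ such that every $A\in M_n^{++}$ with $X_1,\dots,X_n\in\mathcal E_A$ is scalar. For the Heron means, no set of $n-1$ matrices has this property.*

Part 1 with $p=\lambda=\frac12$ already strengthens the Molnár–Zhang theorem. The next result is a quantitative strengthening. Put
$$\Delta_1(A)=\sup_{X\in\mathcal A^{++}}\big(\|A\sigma_{ch}X\|^{1/2}-\|A\sigma_{kah}X\|^{1/2}\big),$$
$$\Delta_2(A)=\sup_{X\in\mathcal A^{++}}\big(\|A\sigma_wX\|^{1/2}-\|A\sigma_{ch}X\|^{1/2}\big).$$
For an irreducible representation $\pi$, let $\alpha_\pi$ and $\beta_\pi$ be the least and greatest points of the spectrum of $\pi(A^{1/2})$. Define
$$\omega(A)=\sup_\pi\frac{(\beta_\pi-\alpha_\pi)^2}{\beta_\pi+\alpha_\pi}.$$
This vanishes exactly when $A$ is central.

**Theorem D (stability).** *For every $\mathcal A$ and every $A\in\mathcal A^{++}$,*
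$$\tfrac14\omega(A)\le\Delta_1(A)\le2\omega(A),\qquad \tfrac18\omega(A)\le\Delta_2(A)\le\tfrac32\omega(A).$$
*Consequently, for $i=1,2$ and all $Y\in\mathcal A$,*
$$\|A^{1/2}Y-YA^{1/2}\|\le4\|A\|^{1/4}\Delta_i(A)^{1/2}\|Y\|.$$
*The exponent $\frac12$ of $\Delta_i(A)$ is best possible.*

The numerical constants are not claimed to be optimal.

**Credit for methods.** In Theorem A, what is new is the equality case. The proof of the inequality uses the fixed-point equation for power means [LP, LY], and a comparison with a commuting pair that appears for the Heron mean in [VND]. The lower bounds in Theorem D come from the excision argument of [MZ]. The other proofs do not use excision.

## 2. Preliminaries

The means $K,Q,W$ are norm continuous, jointly homogeneous of degree one, and compatible with unital \*-homomorphisms. On commuting pairs they all equal $m(A,B)$.

By [KA], $K$ is monotone in each variable and satisfies $K(ZAZ,ZBZ)=ZK(A,B)Z$ for positive invertible $Z$. Moreover,
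$$K(A,B)=\int_{[0,1]}\big((1-t)A^{-1}+tB^{-1}\big)^{-1}d\mu(t) \tag{2}$$
for a probability measure $\mu$. Our assumptions on $h$ exclude $\mu=\delta_0$ and $\mu=\delta_1$. By Stieltjes inversion, $h$ is rational exactly when $\mu$ has finite support.

For $-1<p<1$ and positive invertible $R,R'$, we have the standard formula
$$g(R)-g(R')=c_p\int_0^\infty\big[(R'+s)^{-1}-(R+s)^{-1}\big]s^p\,ds, \tag{3}$$
where $c_p=\sin(p\pi)/(p\pi)>0$ and $c_0=1$.

We also use Kadison's transitivity theorem [Mu, Theorem 5.2.2]. If $\pi$ is irreducible, then on any finite-dimensional subspace, any bounded operator agrees with $\pi(Y)$ for some $Y\in\mathcal A$. If the operator is self-adjoint, $Y$ can be chosen self-adjoint.

For a positive operator $D$ and a vector $\xi$, let $\mathcal H(D,\xi)$ be the closure of $C^*(1,D)\xi$.

**Lemma 1.** *Let $R,R',D$ be positive invertible operators.*

*(a) If $R'\le R$ and $\langle R'^{-1}\xi,\xi\rangle=\langle R^{-1}\xi,\xi\rangle$, then $R'^{-1}\xi=R^{-1}\xi$, and this vector lies in $\ker(R-R')$.*

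*(b) If a closed subspace contains $(D+s)^{-1}\xi$ for infinitely many $s>0$, then it contains $\mathcal H(D,\xi)$.*

*Proof.* (a) The operator $R'^{-1}-R^{-1}$ is positive, so it annihilates $\xi$. Both $R$ and $R'$ therefore map $R^{-1}\xi$ to $\xi$.

(b) Let $\eta$ be orthogonal to the subspace. The function $z\mapsto\langle(D+z)^{-1}\xi,\eta\rangle$ is holomorphic on the complement of $-\operatorname{sp}D$ in the Riemann sphere. This domain is connected and contains the compact set $[0,\infty]$, in which the function has infinitely many zeros. So the function vanishes identically. Expanding at infinity gives $\langle D^k\xi,\eta\rangle=0$ for all $k\ge0$. ∎

In Sections 3 and 4, $\mathcal A$ acts in its universal representation. Every state is then a vector state, so
$$N(T):=\ker(\|T\|-T)\ne\{0\}$$
for every positive $T\in\mathcal A$.

## 3. Equality for one pair

In this section $K,Q,W,L,U$ denote the values of the means at $(A,B)$, and $C=A^{-1}\#B$.

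**Proposition 2.** *For every admissible pair, $\|L\|\le\|U\|$. If equality holds, then:*

*(a) if $h$ is not rational, $N(U)$ contains a nonzero closed subspace that reduces $A$ and $B$ and on which they commute;*

*(b) if $U=W$, then for any $h$ there is $\zeta\ne0$ with $\zeta,C\zeta\in N(W)$.*

*Proof.* **The pair $(K,Q)$.** First observe that
$$K(A',B')=1\quad\Longrightarrow\quad A'B'=B'A'. \tag{4}$$
Indeed, the hypothesis gives $A'^{-1/2}B'A'^{-1/2}=h^{-1}(A'^{-1})$.

Scale $A$ and $B$ so that $\|K\|=1$. Put $A'=K^{-1/2}AK^{-1/2}$ and $B'=K^{-1/2}BK^{-1/2}$. Their Kubo–Ando mean is $1$. Hence they commute, and
$$(1-\lambda)g(A')+\lambda g(B')=0.$$

Let $\xi\in N(K)$ be a unit vector. Since $K\le1$ and $K^{1/2}\xi=\xi$, for $s>0$ we have
$$\langle(A'+s)^{-1}\xi,\xi\rangle=\langle(A+sK)^{-1}\xi,\xi\rangle\ge\langle(A+s)^{-1}\xi,\xi\rangle. \tag{5}$$
The same holds for $B$. By (3),
$$0\le(1-\lambda)\langle g(A)\xi,\xi\rangle+\lambda\langle g(B)\xi,\xi\rangle=\langle g(Q)\xi,\xi\rangle\le g(\|Q\|).$$
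Thus $\|Q\|\ge1$.

Suppose $\|Q\|=1$. Then (5) and its analogue for $B$ are equalities for almost every $s$, and hence for every $s>0$ by continuity. Lemma 1(a) gives $(1-K)(A+s)^{-1}\xi=0$, and Lemma 1(b) gives $A\xi\in N(K)$. Likewise $B\xi\in N(K)$.

Since $\xi$ was arbitrary, $N(K)$ reduces $A$ and $B$. Their restrictions commute by (4). Therefore $Q=K=1$ on $N(K)$, which proves (a).

**The inequality when $U=W$.** Scale so that $\|W\|=1$, and put $F=h(C^2)^{-1/2}$. Then
$$A=FWF\le A_0:=F^2,\qquad B=CFWFC\le B_0:=C^2F^2. \tag{6}$$
The elements $A_0,B_0$ commute, and $m(A_0,B_0)=F^2h(C^2)=1$. Monotonicity gives $K\le1$. For power means, (3) gives
$$g(Q)\le(1-\lambda)g(A_0)+\lambda g(B_0)=0,$$
so $Q\le1$ as well.

To prove (a) when $U=W$, it suffices to find $\xi\ne0$ with
$$\mathcal H(C,\xi)\subseteq N(W). \tag{7}$$
This subspace then reduces $C$ and $W$. By (6) it reduces $A$ and $B$, and on it they equal $A_0$ and $B_0$. Note that (7) also gives (b).

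**Equality for $(Q,W)$.** Suppose $\|Q\|=1$, and take $0\ne\xi\in N(Q)$. Then $g(Q)\xi=0$. Since $g(A_0)-g(A)$ and $g(B_0)-g(B)$ are positive, it follows that
$$\langle(g(A_0)-g(A))\xi,\xi\rangle=0.$$
By (3) and Lemma 1, the operator $A_0-A=F(1-W)F$ vanishes on $\mathcal H(A_0,\xi)$. This space equals $\mathcal H(C,\xi)$, because $A_0$ is an injective continuous function of $C$. Since $F$ is invertible and maps this space onto itself, (7) follows.

**Equality for $(K,W)$.** For $0\le t\le1$, put
$$R_t=(1-t)A^{-1}+tB^{-1},\qquad R_t^0=(1-t)A_0^{-1}+tB_0^{-1}.$$
The operator $V=W^{-1}-1$ is positive with kernel $N(W)$, and
$$R_t-R_t^0=F^{-1}\big[(1-t)V+tC^{-1}VC^{-1}\big]F^{-1}\ge0.$$
By (2),
$$1-K=\int\big[(R_t^0)^{-1}-R_t^{-1}\big]\,d\mu(t),$$
and the integrand is positive and continuous. For a vector $\xi$, set
$$\zeta_t=F^{-1}(R^0_t)^{-1}\xi=F(1-t+tC^{-2})^{-1}\xi.$$
Then
$$K\xi=\xi\iff(1-t)\zeta_t\in N(W)\ \text{ and }\ tC^{-1}\zeta_t\in N(W)\quad\text{for all }t\in\operatorname{supp}\mu. \tag{8}$$
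The forward implication follows from Lemma 1(a), since the kernel of a sum of positive operators is the intersection of their kernels. Conversely, the conditions on the right give $R_t(R_t^0)^{-1}\xi=\xi$, so the integrand annihilates $\xi$ on $\operatorname{supp}\mu$.

Suppose $\|K\|=1$, and take $0\ne\xi\in N(K)$. If $\operatorname{supp}\mu$ contains some $t\in(0,1)$, then $\zeta=C^{-1}\zeta_t$ satisfies (b). Otherwise $\operatorname{supp}\mu=\{0,1\}$, and (8) gives $F\xi,\,CF\xi\in N(W)$. So (b) holds in both cases.

If $h$ is not rational, then $\operatorname{supp}\mu$ is infinite. For $0<t<1$,
$$(1-t)\zeta_t=\Big(C^2+\frac t{1-t}\Big)^{-1}FC^2\xi.$$
By (8) and Lemma 1(b), $N(W)$ contains $\mathcal H(C^2,FC^2\xi)=\mathcal H(C,\xi)$. This is (7). ∎

**Proof of Theorem A.** The inequality is part of Proposition 2. If a character $\chi$ as in the statement exists, then $\|L\|\ge\chi(L)=\|U\|$, so equality holds.

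Conversely, suppose that equality holds and $h$ is not rational. Restrict $C^*(1,A,B)$ to the subspace in Proposition 2(a). The image is commutative, and $U$ is mapped to $\|U\|1$. Composing the restriction with any character of the image gives the required $\chi$.

Finally, let $h$ be rational. The functions
$$x\mapsto(1-t+tx^{-2})^{-1},\qquad x\mapsto x^{-1}(1-t+tx^{-2})^{-1}\qquad(t\in\operatorname{supp}\mu)$$
span a finite-dimensional space $\mathcal R$ of rational functions. Passing to a common denominator, we find $d$ such that each nonzero member of $\mathcal R$ has at most $d$ zeros in $(0,\infty)$.

On $\mathbb C^{d+2}$, take $C=\operatorname{diag}(1,\dots,d+2)$, $F=h(C^2)^{-1/2}$ and $\xi=(1,\dots,1)$. Let $P$ be the orthogonal projection onto $M=\{Fr(C)\xi:r\in\mathcal R\}$. Put
$$A=\tfrac12F(1+P)F,\qquad B=CAC.$$
Then $A^{-1}\#B=C$ and $W=\frac12(1+P)$. The equivalence (8) is valid on any Hilbert space, and it gives $K\xi=\xi$. Hence $\|K\|=\|W\|=1$.

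A character with $\chi(W)=1$ would give a common eigenvector of $A$ and $B$ lying in $M$. It would also be an eigenvector of $C$, and so would have $d+1$ zero coordinates. This contradicts the choice of $d$. ∎

## 4. The equality set

**Proof of Theorem B.** Write $\Phi(X)=U(A,X)$.

The set where $\|\Phi(X)\|_A<\|\Phi(X)\|$ is open. For $X$ in this set, $\|\Phi(X)\|$ is the supremum of $\|\pi(\Phi(X))\|$ over those irreducible $\pi$ for which $\pi(A)$ is scalar. In such representations the two means coincide. Thus $\|L(A,X)\|\ge\|U(A,X)\|$, and $X\in\mathcal E_A$.

It remains to show that if $\|\Phi(X_0)\|_A=\|\Phi(X_0)\|$, then $X_0$ is a limit of points outside $\mathcal E_A$. We use two observations.

First, $\Phi$ is a homeomorphism of $\mathcal A^{++}$ onto an open subset of $\mathcal A^{++}$. For $U=Q$ its inverse is
$$T\mapsto g^{-1}\big(\lambda^{-1}[g(T)-(1-\lambda)g(A)]\big).$$
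For $U=W$ its inverse is
$$T\mapsto CAC,\qquad C=\big[h^{-1}\big((A^{-1}\#T)^2\big)\big]^{1/2}.$$
In each case, the range of $\Phi$ consists of those $T$ for which the argument of $g^{-1}$ or $h^{-1}$ has spectrum in the open interval $g((0,\infty))$ or $h((0,\infty))$, respectively. This is an open condition.

Second, put $D_X=A$ if $U=Q$, and $D_X=A^{-1}\#X$ if $U=W$. Proposition 2 gives
$$X\in\mathcal E_A\quad\Longrightarrow\quad\text{there is }\zeta\ne0\text{ with }\zeta,\ D_X\zeta\in N(\Phi(X)). \tag{9}$$

**Step 1.** *Arbitrarily near $T_0=\Phi(X_0)$ there is $T\in\mathcal A^{++}$ with the following property. For some irreducible $\pi$ and some unit vector $\xi$, we have $\pi(T)\xi=\|T\|\xi$, while $\xi$ is not an eigenvector of $\pi(A)$.*

Take $0<r<\|T_0\|$ close to $\|T_0\|$. Choose an irreducible $\pi$ with $\pi(A)$ nonscalar and $\|\pi(T_0)\|>r$. Put $T_1=\min(T_0,r)$ by functional calculus. Then $\|T_1\|=r$ and $\|T_1-T_0\|=\|T_0\|-r$.

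A unit vector $\xi_1$ in the spectral subspace of $\pi(T_0)$ for $(r,\infty)$ satisfies $\pi(T_1)\xi_1=r\xi_1$. If $\xi_1$ is not an eigenvector of $\pi(A)$, take $T=T_1$ and $\xi=\xi_1$.

Otherwise $\pi(A)\xi_1=a\xi_1$ for some $a$. Choose a unit vector $\eta\perp\xi_1$ with $\pi(A)\eta\ne a\eta$. By transitivity, there is a self-adjoint $H\in\mathcal A$ with $i\pi(H)\xi_1=\eta$ and $i\pi(H)\eta=-\xi_1$. For small $\theta>0$, put
$$T=e^{i\theta H}T_1e^{-i\theta H},\qquad\xi=\pi(e^{i\theta H})\xi_1=\cos\theta\,\xi_1+\sin\theta\,\eta.$$
If $\xi$ were an eigenvector of $\pi(A)$, its eigenvalue would be $a$, since $\xi\not\perp\xi_1$. This would force $\pi(A)\eta=a\eta$. Step 1 follows.

**Step 2.** Take such a $T$ in the range of $\Phi$, and put $X=\Phi^{-1}(T)$, $D=D_X$ and $r=\|T\|$. By Step 1, $X$ can be chosen arbitrarily close to $X_0$.

The vector $\xi$ is not an eigenvector of $\pi(D)$. This is immediate for $U=Q$. For $U=W$ it follows from $A=h(D^2)^{-1/2}\,T\,h(D^2)^{-1/2}$, since a common eigenvector of $\pi(D)$ and $\pi(T)$ is an eigenvector of $\pi(A)$.

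By transitivity, there is $Y\in\mathcal A$ with $\pi(Y)\xi=0$ and $\pi(YD)\xi=\xi$. Put
$$Z=Y^*Y+(YD-1)^*(YD-1),\qquad T_\varepsilon=T-\varepsilon Z.$$
For small $\varepsilon>0$ we have $T_\varepsilon=\Phi(X_\varepsilon)$, where $X_\varepsilon\to X$ as $\varepsilon\to0$. Since $\pi(Z)\xi=0$, we have $\|T_\varepsilon\|=r$. Since $r-T_\varepsilon=(r-T)+\varepsilon Z$ is a sum of positive elements,
$$N(T_\varepsilon)\subseteq\ker Z=\ker Y\cap\ker(YD-1).$$

If $X_\varepsilon\in\mathcal E_A$, the nonzero vector $\zeta$ from (9) therefore satisfies
$$\zeta=YD\zeta=Y(D-D_{X_\varepsilon})\zeta.$$
This is impossible once $\|Y\|\,\|D-D_{X_\varepsilon}\|<1$. Hence $X_\varepsilon\notin\mathcal E_A$ for all small $\varepsilon>0$. ∎

**Proof of Corollary C.**

*Part 1.* The range of $h$ is $(h(0+),h(\infty))$. Under the hypothesis, it contains $\operatorname{sp}(cA^{-1})$ for all sufficiently small $c$ or for all sufficiently large $c$. Whenever $X_c$ is defined, it commutes with $A$ and $U(A,X_c)=c1$.

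If $A$ is not central, then $\pi(A)$ is nonscalar for some irreducible $\pi$. So $\|c1\|_A=c$, and by Theorem B, $X_c$ is not an interior point of $\mathcal E_A$.

*Part 2.* Here the pair must be $(K,W)$. Take $A=a\oplus A'$, where $A'\in M_2^{++}$ is nonscalar and $a\,h(0+)\ge h(\infty)\|A'\|$. For every $X=x\oplus X'$,
$$\|W(A',X')\|\le h(\infty)\|A'\|\le m(a,x).$$
So both $K(A,X)$ and $W(A,X)$ have norm $m(a,x)$.

*Part 3.* Let $I$ be the intersection of the kernels of the irreducible representations in which $A$ is nonscalar. Let $J$ be the intersection of the kernels of the remaining irreducible representations. Then $I\cap J=0$.

The ideal $J$ contains every commutator $AY-YA$. It is nonzero because a prime unital C\*-algebra has trivial centre. Primeness gives $I=0$, and therefore $\|\cdot\|_A=\|\cdot\|$. By Theorem B, the relatively closed set $\mathcal E_A$ has empty interior.

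*Part 4.* Choose $n$ orthonormal bases of $\mathbb C^n$ so that every selection of one vector from each is linearly independent and contains no orthogonal pair. This can be done inductively. At each stage the new basis vectors must avoid finitely many proper subspaces, which a Haar-random basis does almost surely.

Let $X_j$ have distinct positive eigenvalues and the $j$th basis as its eigenbasis. If every $X_j$ lies in $\mathcal E_A$, Theorem A gives an eigenvector of $A$ in each basis. These eigenvectors are pairwise nonorthogonal, so they have the same eigenvalue. They span $\mathbb C^n$, so $A$ is scalar.

For the last assertion, let $X_1,\dots,X_{n-1}$ be given, and choose unit vectors $x_j$ with $X_jx_j=\|X_j\|x_j$. Put $A=1-\frac12P$, where $P$ is a rank-one projection annihilating every $x_j$. With $C=A^{-1}\#X_j$ we have $\|A^{1/2}C\|=\|X_j\|^{1/2}$, so
$$2\|A\sigma_wX_j\|^{1/2}=\|A^{1/2}+A^{1/2}C\|\le1+\|X_j\|^{1/2}.$$
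Each Heron mean has the eigenvalue $\frac14(1+\|X_j\|^{1/2})^2$ at $x_j$. By (1), the three norms agree, although $A$ is not scalar. ∎

## 5. Proof of Theorem D

In this section $K,Q,W$ are the three Heron means, and $S=A^{1/2}$. For $0<\alpha\le\beta$, write
$$\gamma=\frac{\alpha+\beta}2,\qquad\rho=\frac{\beta-\alpha}2,\qquad\text{so that}\qquad\frac{(\beta-\alpha)^2}{\beta+\alpha}=\frac{2\rho^2}\gamma.$$

### Upper bounds

Let $A,X$ be positive invertible elements of any C\*-algebra, with $\alpha\le S\le\beta$. Put $T=X^{1/2}$ and
$$k=2\|K(A,X)\|^{1/2},\qquad q=2\|Q(A,X)\|^{1/2},\qquad v=2\|W(A,X)\|^{1/2}.$$
We shall prove
$$q-k\le8\rho^2/\gamma,\qquad v-q\le6\rho^2/\gamma. \tag{10}$$
Applying (10) in each irreducible representation and taking suprema gives $\Delta_1(A)\le2\omega(A)$ and $\Delta_2(A)\le\frac32\omega(A)$.

Put $G=A\#X$, $C=A^{-1}\#X$, $Y_1=S^{-1}G$ and $Y_2=SC$. Then $Y_i^*Y_i=T^2$. Expanding $(S+Y_i)^*(S+Y_i)$ gives
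$$k=\|S+Y_1\|,\qquad q=\|S+T\|,\qquad v=\|S+Y_2\|.$$
Also $k\ge\|T\|$ and $q\ge\alpha+\|T\|$.

Monotonicity of $\#$ gives $\alpha T\le G\le\beta T$ and $\alpha C\le T\le\beta C$. Hence $\|G-\gamma T\|\le\rho\|T\|$, $\|T-\gamma C\|\le\rho\|C\|$ and $\|C\|\le\|T\|/\alpha$. The identities
$$\gamma(Y_1-T)=(\gamma-S)Y_1+(G-\gamma T),\qquad Y_2-T=(S-\gamma)C+(\gamma C-T)$$
now give
$$\|Y_1-T\|\le\frac{2\rho}\gamma\|T\|,\qquad\|Y_2-T\|\le\frac{2\rho}\alpha\|T\|. \tag{11}$$
Let $D=S-\alpha$, so that $0\le D\le2\rho$.

*The first inequality of (10).* In the universal representation, choose a unit vector $x$ with $(S+T)x=qx$. This equation can be rewritten as
$$(q-\alpha)Sx=\alpha Tx+qDx.$$
Put $d=(T-Y_1)x$. Since $\|Y_1x\|=\|Tx\|$, we have $2\operatorname{Re}\langle d,Tx\rangle=\|d\|^2$. Therefore
$$q^2-k^2\le\|(S+T)x\|^2-\|(S+Y_1)x\|^2=2\operatorname{Re}\langle d,Sx\rangle\le\frac{\alpha\|d\|^2+4q\rho\|d\|}{q-\alpha}.$$
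Using (11), $q-\alpha\ge\|T\|$, $\alpha\le\gamma$ and $\|T\|\le k$, we obtain
$$q^2-k^2\le\frac{\rho^2}\gamma\big(4\|T\|+8q\big)\le\frac{8\rho^2}\gamma(k+q).$$
Dividing by $k+q$ proves the first inequality.

*The second inequality of (10).* We have $\|D+T\|=q-\alpha\ge\|T\|$ and
$$(D+Y_2)^*(D+Y_2)=(D+T)^2+D(Y_2-T)+(Y_2-T)^*D.$$
By (11),
$$\|D+Y_2\|^2\le(q-\alpha)^2+\frac{8\rho^2}\alpha\|T\|\le\Big(q-\alpha+\frac{4\rho^2}\alpha\Big)^2.$$
Since $v\le\alpha+\|D+Y_2\|$, this gives $\alpha(v-q)\le4\rho^2$.

Also $v\le\beta+\|T\|\le q+2\rho$, so $\rho(v-q)\le2\rho^2$. Adding the two estimates and using $\alpha+\rho=\gamma$ completes the proof of (10).

### Lower bounds

Following the method of [MZ], we first show that every pure state $\psi$ satisfies
$$2\Delta_1(A)\ge\psi(S)-\psi(A^{-1})^{-1/2},\qquad2\Delta_2(A)\ge\psi(A)^{1/2}-\psi(S). \tag{12}$$

The excision theorem [AAP, Proposition 2.2] provides positive norm-one elements $E_n\in\mathcal A$ with
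$$\|E_nYE_n-\psi(Y)E_n^2\|\to0\qquad\text{for }Y\in\{S,A,A^{-1}\}.$$
Let $E$ be the class of $(E_n)$ in $\ell^\infty(\mathcal A)/c_0(\mathcal A)$, and identify $\mathcal A$ with the constant sequences. Then $\|E\|=1$, and $EYE=\psi(Y)E^2$ for these three elements $Y$.

The Heron means extend continuously to positive semidefinite $X$, and the quotient norm is the upper limit of the coordinate norms. So the bounds defining $\Delta_1(A)$ and $\Delta_2(A)$ remain valid for $X=t^2E^2$, $t>0$.

The equation characterizing $\#$ gives
$$A\#E^2=\psi(A^{-1})^{-1/2}E,\qquad A^{-1}\#E^2=\psi(A)^{-1/2}E.$$
Thus each mean of $A$ and $t^2E^2$ has the form $\frac14(A+t^2E^2+2tR)$, with $R$ as in the following table.

| Mean | $R$ | $r$ |
|---|---|---|
| $K$ | $\psi(A^{-1})^{-1/2}E$ | $\psi(A^{-1})^{-1/2}$ |
| $Q$ | $\frac12(SE+ES)$ | $\psi(S)$ |
| $W$ | $\frac12\psi(A)^{-1/2}(AE+EA)$ | $\psi(A)^{1/2}$ |

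If a state $\varphi$ satisfies $\varphi(E^2)=1$, then $E$ fixes its GNS vector. Hence $\varphi(EY)=\varphi(YE)=\varphi(EYE)=\psi(Y)$ for $Y=S,A$. It follows that $\varphi(R)=r$ in each row.

We claim that
$$\|A+t^2E^2+2tR\|=t^2+2tr+o(t)\qquad(t\to\infty).$$
Evaluating at a state with $\varphi(E^2)=1$ gives the lower estimate. For the upper estimate, let $\varphi_t$ be a state attaining the norm. Dividing by $t^2$ shows that $\varphi_t(E^2)\to1$. By weak\* compactness, $\varphi_t(R)\to r$. The norm is at most $\|A\|+t^2+2t\varphi_t(R)$, which proves the claim.

Taking square roots gives $t+r+o(1)$, and subtracting adjacent rows proves (12).

Now fix an irreducible $\pi$ with $\alpha=\alpha_\pi<\beta=\beta_\pi$. Its vector states are pure. By combining unit vectors from small spectral subspaces of $\pi(S)$ near $\alpha$ and $\beta$, we can make the distribution of $S$ under $\psi$ approximate any probability measure on $\{\alpha,\beta\}$. We pass to the limit in (12) for two such measures.

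For equal weights, $\psi(S)=\gamma$ and $\psi(A^{-1})^{-1/2}\le\psi(S^{-1})^{-1}=\alpha\beta/\gamma$. Hence
$$2\Delta_1(A)\ge\gamma-\alpha\beta/\gamma=\rho^2/\gamma.$$

Next choose the weights so that $\psi(A)=\gamma^2$. Since $x^2=2\gamma x-\alpha\beta$ on $\{\alpha,\beta\}$, we get $\psi(S)=\gamma-\rho^2/(2\gamma)$. Hence
$$2\Delta_2(A)\ge\rho^2/(2\gamma).$$

Taking the supremum over $\pi$ gives $\Delta_1(A)\ge\frac14\omega(A)$ and $\Delta_2(A)\ge\frac18\omega(A)$.

### The commutator estimate

For each irreducible $\pi$, we have $\|\pi(SY-YS)\|\le(\beta_\pi-\alpha_\pi)\|Y\|$. Moreover,
$$(\beta_\pi-\alpha_\pi)^2\le2\|A\|^{1/2}\omega(A)\le16\|A\|^{1/2}\Delta_i(A).$$
This proves the estimate.

For sharpness, take $S=\operatorname{diag}(1,1+\varepsilon)$ in $M_2$, and let $Y$ be the matrix unit $e_{12}$. The commutator has norm $\varepsilon$, while the upper bounds give $\Delta_i(A)\le\varepsilon^2$. So the exponent $\frac12$ cannot be increased. ∎
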